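\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{cite}

\newcommand{\pv}[1]{\mathbf{#1}}
\newcommand{\nup}[1]{{#1}^{\not\hskip 1pt\uparrow}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\IDer}{IDer}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Example}[Thm]{Example}

\numberwithin{equation}{section}

\title{Quivers of rectangular monoids via products of ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{quivers, representation theory, monoids, links between ideals}
\subjclass[2020]{20M25, 20M30, 16G10}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Margolis and Steinberg describing the quiver of the algebra of a rectangular monoid. They attach a module to each pair of maximal subgroups, by a construction with four cases. We show that this module is always the intersection, modulo the product, of the kernels of the retractions onto the two group algebras. Its defining relations come from multiplying out spanning sets, and the arrows are then counted by one exact sequence.

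The same description yields their results in arbitrary characteristic.
\end{abstract}
\maketitle

\section{Introduction}

Much of the current interest in the representation theory of finite monoids can be traced to the analysis of Markov chains by Bidigare, Hanlon and Rockmore~\cite{BHR} and by Brown~\cite{Brown}. The monoid algebras that occur there, and elsewhere in algebraic combinatorics, are seldom semisimple. One therefore wants to know how their simple modules extend one another, and this is what the quiver records.

Saliola determined the quiver for left regular bands~\cite{Saliola}, and Denton, Hivert, Schilling and Thi\'ery did so for $\mathscr J$-trivial monoids~\cite{DHST}. Margolis and Steinberg~\cite{MS} then treated all \emph{rectangular monoids}. This class, also called $\pv{DO}$, contains both of these families, all finite groups and, by~\cite{AMSV}, every finite monoid whose complex algebra is basic. To each pair $X,Y$ of idempotent-generated principal ideals, with maximal subgroups $G_X$ and $G_Y$, they attach an explicit $G_Y\times G_X$-module $V_{X,Y}$. Their main theorem~\cite[Theorem~7.12]{MS} says that, in good characteristic, the arrows of the quiver are counted by the irreducible constituents of these modules. The proof consists of three separate computations of Hochschild cohomology, according to the relative position of $X$ and $Y$. Each of them constructs derivations by hand, and checking the Leibniz rule takes thirteen cases in all.

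Parts of the theorem have since been approached in other ways. Margolis and Steinberg used projective indecomposable modules to find the quiver when the idempotents generate an $\mathscr R$-trivial monoid~\cite{MSproj}. Steinberg handled regular left duo monoids topologically~\cite{Stop}, and recently obtained integral quiver presentations for bands~\cite{Sband} and for $\mathscr R$-trivial semigroups~\cite{SR}. The last of these papers is the closest to ours. It finds spanning sets for the radical modulo its square by exhibiting products that lie in the square, and then proves linear independence with derivations, again in three cases. None of these classes contains all rectangular monoids, and as far as we know the argument of~\cite{MS} has remained the only proof of the full theorem.

Our aim is to give a simpler one. There is a retraction $\rho_X$ of the monoid algebra $kM$ onto $kG_X$; let $K_X$ be its kernel. We show that, whatever the relative position of $X$ and $Y$,
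\begin{equation}\label{eq:main}
V_{X,Y}\cong (K_X\cap K_Y)/K_YK_X.
\end{equation}
The right hand side counts arrows for a general reason that has nothing to do with monoids. Its advantage over the radical modulo its square is that the denominator can be written down exactly. If $e$ and $f$ are the identities of $G_X$ and $G_Y$, then $fK_Y$ and $K_Xe$ are each spanned by two evident families of elements. The four families of products are the relations of~\cite{MS}. Since they span $fK_YK_Xe$ by construction, there is no need to prove that no relation has been missed, which is the purpose served by the derivations constructed in~\cite{MS,SR}. We also have no need of the radical of $kM$, of its primitive idempotents or of the support map.

The bimodule $(I\cap J)/JI$ associated to two ideals of a ring $R$ is classical. It is $\Tor_1^R(R/J,R/I)$~\cite[Exercise~3.1.3]{Weibel}, and its connection with extensions underlies the theory of links between prime ideals~\cite{Jat,Vyas}. The factored form of our relation (R4) already appears in~\cite{MS}, where it is used to show that derivations annihilate that relation. What we believe to be new is the identification~\eqref{eq:main} and the resulting proof.

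We begin with the general formula for the number of arrows. Next we prove, starting from the definition, the few facts about rectangular monoids that are needed. Section~\ref{s:quiver} establishes~\eqref{eq:main} and the main theorem. The final section is a supplement, in which~\eqref{eq:main} is used to recover the cohomology computations of~\cite{MS} over an arbitrary field. No result of~\cite{MS} is assumed anywhere.

\section{Finite dimensional algebras and quivers}

Let $k$ be a field. All algebras are unital, all algebras and modules are finite dimensional over $k$, and modules are left modules unless we say otherwise. An algebra $R$ is \emph{split} if each simple $R$-module has endomorphism ring $k$. Its \emph{quiver} $Q(R)$ then has a vertex for each isomorphism class of simple modules and $\dim\Ext^1_R(U,V)$ arrows from $U$ to $V$.

If $I,J$ are ideals of $R$, then $(I\cap J)/JI$ is an $R/J$-$R/I$-bimodule. When $R/I$ and $R/J$ are split semisimple, that is, products of matrix algebras over $k$, every such bimodule is semisimple. The simple ones are the $V\otimes_k U^*$, where $V$ is a simple $R/J$-module, $U$ is a simple $R/I$-module and $U^*=\Hom_k(U,k)$.

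The next proposition is folklore. For $I=J=\rad(R)$ it is the usual description of the quiver, cf.~\cite{ASS}.

\begin{Prop}\label{p:link}
Let $I,J$ be ideals of $R$ with $R/I$ and $R/J$ split semisimple. Let $U$ be a simple $R/I$-module and $V$ a simple $R/J$-module. Then $\dim \Ext^1_R(U,V)$ is the multiplicity of $V\otimes_k U^*$ in $L=(I\cap J)/JI$.
\end{Prop}
\begin{proof}
Apply $\Hom_R(-,V)$ to $0\to I\to R\to R/I\to 0$. As $JV=0$, we obtain an exact sequence
\[\Hom_{R/J}(R/J,V)\longrightarrow \Hom_{R/J}(I/JI,V)\longrightarrow \Ext^1_R(R/I,V)\longrightarrow 0.\]
The first arrow is induced by the natural map $I/JI\to R/J$, whose kernel is $L$. Since $\Hom_{R/J}(-,V)$ is exact, it follows that
\[\Ext^1_R(R/I,V)\cong \Hom_{R/J}(L,V).\]

Write $U\cong (R/I)\varepsilon$ with $\varepsilon$ an idempotent of $R/I$. Right multiplication by any preimage of $\varepsilon$ in $R$ is an endomorphism of our short exact sequence. By naturality, the isomorphism above commutes with the projections induced by $\varepsilon$ on its two sides. Taking their images gives $\Ext^1_R(U,V)\cong \Hom_{R/J}(L\varepsilon,V)$. Finally, $\varepsilon$ has rank one on $U$ and annihilates the other simple $R/I$-modules. Hence the multiplicity of $V$ in $L\varepsilon$ is that of $V\otimes_k U^*$ in $L$.
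\end{proof}

For a finite group $G$, let $\Irr(G)$ be the set of isomorphism classes of simple $kG$-modules. We regard a $kH$-$kG$-bimodule as an $H\times G$-module via $(h,g)a=hag^{-1}$. The bimodule $V\otimes_k U^*$ then becomes the outer tensor product of $V$ with the contragredient of $U$.

\section{Rectangular monoids and their irreducible representations}

Let $M$ be a finite monoid. Two idempotents $e,f$ are \emph{conjugate} if $MeM=MfM$, and $M$ is \emph{rectangular} if every conjugacy class of idempotents is closed under multiplication. The \emph{maximal subgroup} $G_e$ is the group of units of $eMe$.

We keep the notation of~\cite{MS}. For $M$ rectangular, $\Lambda(M)$ is the set of ideals $MeM$ with $e$ idempotent, ordered by inclusion. For $X\in\Lambda(M)$, choose an idempotent generator $e_X$ and put
\[G_X=G_{e_X},\qquad M_X=\{m\in M\mid X\subseteq MmM\},\qquad \nup X=M\setminus M_X.\]
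The set $\nup X$ is a (possibly empty) ideal. In~\cite{MS}, the condition $m\in M_X$ is usually written $\sigma(m)\geq X$.

From now on $M$ is rectangular. The material of this section is standard, cf.~\cite{Almeida,AMSV,GMS,MS}; we prove it so that nothing is left hidden.

\begin{Lemma}\label{l:basic}
The following hold.
\begin{enumerate}
\item If $e$ is an idempotent and $X=MeM$, then $eMe\cap M_X=G_e$.
\item If $a,b,c$ are conjugate idempotents, then $abc=ac$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Clearly $G_e\subseteq M_X$. If $m\in eMe$ and $e=umv$, then $e=(eue)m(eve)$. In the finite monoid $eMe$ every factor of the identity is a unit, so $m\in G_e$. This proves (1). For (2), the element $aba\in aMa$ is an idempotent conjugate to $a$. It lies in $G_a$ by (1), and so $aba=a$. The same identity for the pairs $c,a$ and $a,bc$ gives $abc=ab(cac)=(a(bc)a)c=ac$.
\end{proof}

For the rest of the section we abbreviate $e_X$ to $e$. Define a linear map $\rho_X$ on $kM$ by
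\[\rho_X(m)=\begin{cases} eme & \text{if}\ m\in M_X\\ 0 & \text{if}\ m\in \nup X.\end{cases}\]

\begin{Prop}\label{p:rho}
The map $\rho_X$ is an algebra homomorphism $kM\to kG_X$ that fixes $kG_X$ pointwise.
\end{Prop}
\begin{proof}
Let $D$ be the conjugacy class of $e$ and let $m\in M_X$. Write $e=umv$ with $u\in eM$ and $v\in Me$. Then $mvu$ is an idempotent of $MeM$ and $e=u(mvu)mv$, so $mvu\in D$. Lemma~\ref{l:basic}(2) yields $e=emvue$. Hence $a=vuem$ satisfies
\[ema=em,\qquad a^2=a,\qquad e=em\cdot a\cdot vue,\]
and in particular $a\in D$. Substituting $a=aea$ in the last equation gives $e=eme\cdot avue$, and so $eme\in G_X$ by Lemma~\ref{l:basic}(1).

Dually, for $n\in M_X$ there exists $b\in D$ with $bne=ne$. Therefore
\[emne=em\cdot ab\cdot ne=em\cdot aeb\cdot ne=(eme)(ene)\in G_X.\]
Thus $mn\in M_X$ and $\rho_X(mn)=\rho_X(m)\rho_X(n)$. If instead $m$ or $n$ lies in the ideal $\nup X$, then both sides vanish. It is clear that $\rho_X(1)=e$ and that $\rho_X$ fixes $G_X$.
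\end{proof}

Put $K_X=\ker \rho_X$ and $I_X=eMe\setminus G_X=eMe\cap\nup X$. Note that $K_X$ contains $\nup X$ and $1-e$.

\begin{Lemma}\label{l:kernel}
One has $eK_Xe=kI_X$. The space $K_Xe$ is spanned by the elements $xe$ and $(1-e)n$ with $x\in\nup X$ and $n\in M$. Dually, $eK_X$ is spanned by the elements $ex$ and $n(1-e)$.
\end{Lemma}
\begin{proof}
The first claim holds because $\rho_X$ fixes $G_X$ and annihilates $I_X$. The elements $xe$ and $(1-e)n$ belong to $K_Xe$. They span it because each $r\in K_Xe$ equals $ere+(1-e)re$, and $ere\in kI_X$.
\end{proof}

\begin{Prop}\label{p:simples}
Inflation along the maps $\rho_X$ is a bijection from $\coprod_{X\in\Lambda(M)}\Irr(G_X)$ to the set of isomorphism classes of simple $kM$-modules. The ideal $X$ corresponding to a simple module $S$ is the least element of $\Lambda(M)$ that does not annihilate $S$.
\end{Prop}
\begin{proof}
Inflation along a surjection preserves simplicity and spaces of homomorphisms. If $S\neq 0$ is inflated from $kG_X$, then $Z\in \Lambda(M)$ annihilates $S$ exactly when $X\nsubseteq Z$, since $e$ acts as the identity and $X\nsubseteq Z$ implies $Z\subseteq \nup X$. So only surjectivity remains.

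Let $S$ be a simple $kM$-module and choose $X\in\Lambda(M)$ minimal with $XS\neq 0$. Then $eS\neq 0$, and so $S=kMeS$. We must show that $K_XS=0$. If not, then $K_XS=S$, whence
\begin{equation}\label{eq:nil}
eS=eK_X\cdot kMeS=eK_XeS=kI_X\cdot eS.
\end{equation}
A product of $|M|+1$ elements of the semigroup $I_X$ has two equal prefixes, say $p=pq$ with $q\in I_X$. Then $p=pq^{\omega}$, where $q^{\omega}$ is the idempotent power of $q$. But $Mq^{\omega}M\subsetneq X$, so $q^{\omega}$ annihilates $S$, and hence so does the whole product. Iterating~\eqref{eq:nil} now gives $eS=0$, a contradiction.
\end{proof}

In particular, the ideal attached to a simple module does not depend on the choice of the idempotents $e_X$. Also, if $k$ is a \emph{splitting field} for $M$, meaning that $kM$ is split, then each $kG_X$ is split.

\section{The quiver of a rectangular monoid}\label{s:quiver}

Fix $X,Y\in\Lambda(M)$ and write $e=e_X$ and $f=e_Y$. The field $k$ is arbitrary until we reach Theorem~\ref{t:main}. Consider the $kG_Y$-$kG_X$-bimodules
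\begin{align*}
L_{X,Y}&=(K_X\cap K_Y)/K_YK_X,\\
C&=\{r\in k[fMe]\mid \rho_X(r)=0,\ \rho_Y(r)=0\}.
\end{align*}
Let $N$ be the span of the following elements, where $x\in \nup X$, $y\in\nup Y$ and $m,n\in M$:
\begin{itemize}
\item[(R1)] $fyxe$;
\item[(R2)] $fy(1-e)ne$;
\item[(R3)] $fm(1-f)xe$;
\item[(R4)] $fm(1-f)(1-e)ne$.
\end{itemize}
Since $\nup X$ and $\nup Y$ are ideals, the elements (R1) are precisely those of $\nup Y\nup X\cap fMe$. The next proposition is the key step.

\begin{Prop}\label{p:key}
One has $N=fK_YK_Xe$, and $L_{X,Y}\cong C/N$ as $kG_Y$-$kG_X$-bimodules.
\end{Prop}
\begin{proof}
By Lemma~\ref{l:kernel}, $fK_Y$ is spanned by the $fy$ and the $fm(1-f)$, whereas $K_Xe$ is spanned by the $xe$ and the $(1-e)ne$. Their products are (R1)--(R4), and so $N=fK_YK_Xe$. As $1-f\in K_Y$ and $1-e\in K_X$, we have
\[L_{X,Y}=fL_{X,Y}e\cong f(K_X\cap K_Y)e/fK_YK_Xe=C/N.\qedhere\]
\end{proof}

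Propositions~\ref{p:link} and~\ref{p:key} already describe the quiver, with no division into cases. It remains to recall the definition of $V_{X,Y}$ from~\cite[Section~7]{MS} and to observe that it is $C/N$ with some redundant relations omitted. We use without comment that the differences of equivalent elements, for an equivalence relation, span the same space as the differences of a generating set of pairs.

\subsection{The case of incomparable ideals}
If $X$ and $Y$ are incomparable, then $V_{X,Y}$ is defined as the quotient of $k[fMe]$ by the span of (R1) and (R4).

Here $e\in\nup Y$ and $f\in \nup X$, so $C=k[fMe]$. The element (R2) differs from $fy(1-f)(1-e)ne$, which is of type (R4), by
\[fyf(1-e)ne=fy(fn)e-fy(fen)e.\]
This lies in the span of (R1) because $f\in\nup X$. Thus (R2) is redundant and, dually, so is (R3). Hence $V_{X,Y}=C/N$.

\subsection{The case of equal ideals}
If $X=Y$, let $\sim$ be the equivalence relation on $I_X$ generated by identifying all elements of type (R1) and by
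\[emne\sim emene\qquad (m,n\in M,\ mn\in\nup X).\]
Then $V_{X,X}$ is defined as the quotient of $kI_X$ by the span of (R1) and of the differences of equivalent elements.

Here $e=f$ and $C=eK_Xe=kI_X$. The element (R4) is $emne-emene$, and (R2) and (R3) are instances of it. It vanishes when $mn\in M_X$, by Proposition~\ref{p:rho}. Hence $V_{X,X}=C/N$.

\subsection{The case of strictly comparable ideals}
If $X<Y$, the definition requires $e$ to be chosen with $ef=e=fe$. (This is possible: $efe=\rho_X(f)$ is an idempotent of $G_X$, so $efe=e$, and one may replace $e$ by the conjugate idempotent $fef$.) Let $\sim$ be the equivalence relation on $fMe$ generated by identifying all elements of type (R1) and by
\[fmne\sim fmfne,\qquad fyne\sim fyene\qquad (m,n\in M,\ y\in\nup Y).\]
Let $Z_{X,Y}$ be the span of (R1) and of the differences of equivalent elements. Then $V_{X,Y}$ is defined as the kernel of the map $k[fMe]/Z_{X,Y}\to kG_X$ induced by $\rho_X$.

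Here $(1-f)(1-e)=1-f$. So (R4) is $fmne-fmfne$, and (R3) is an instance of it. Since (R2) is $fyne-fyene$, we have $N=Z_{X,Y}$. Also $\rho_Y$ vanishes on $k[fMe]$ because $e\in\nup Y$, and so $C$ is the kernel of $\rho_X$ on $k[fMe]$. Hence $V_{X,Y}=C/N$.

If $Y<X$, then $V_{X,Y}$ is defined by carrying out this construction in the opposite monoid, with $X$ and $Y$ interchanged. That operation preserves $C$, (R1) and (R4), and it exchanges (R2) with (R3). So once more $V_{X,Y}=C/N$.

\medskip
We have now proved~\eqref{eq:main} over every field, and the main theorem follows.

\begin{Thm}[Margolis/Steinberg]\label{t:main}
Suppose that $M$ is a rectangular monoid, that $k$ is a splitting field for $M$ and that the order of each maximal subgroup of $M$ is invertible in $k$. The vertices of $Q(kM)$ are the elements of $\coprod_{X\in\Lambda(M)}\Irr(G_X)$. For $U\in \Irr(G_X)$ and $V\in\Irr(G_Y)$, there are as many arrows from $U$ to $V$ as there are copies of $V\otimes_k U^*$ in the $G_Y\times G_X$-module $V_{X,Y}$.
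\end{Thm}
\begin{proof}
The vertices are given by Proposition~\ref{p:simples}. The algebras $kM/K_X\cong kG_X$ and $kM/K_Y\cong kG_Y$ are split, and they are semisimple by Maschke's theorem. By Proposition~\ref{p:link} with $I=K_X$ and $J=K_Y$, the number of arrows from $U$ to $V$ is the multiplicity of $V\otimes_k U^*$ in $L_{X,Y}\cong C/N=V_{X,Y}$.
\end{proof}

\begin{Example}
Suppose that each conjugacy class of idempotents is a singleton, as happens in a $\mathscr J$-trivial monoid. Then $b=e$ in the proof of Proposition~\ref{p:rho}, so $(1-e)ne=0$ for $n\in M_X$. Lemma~\ref{l:kernel} gives $K_Xe=k[\nup Xe]$ and, dually, $fK_Y=k[f\nup Y]$. As $C$ is the intersection of these two spaces and $N$ is their product, $V_{X,Y}$ is the permutation module on $(f\nup Y\cap \nup Xe)\setminus \nup Y\nup X$. This is the set of irreducible morphisms that appears in~\cite[Section~6]{MS} and, for $\mathscr J$-trivial monoids and in other language, in~\cite{DHST}.
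\end{Example}

\section{Arbitrary characteristic}

On the way to Theorem~\ref{t:main}, Margolis and Steinberg compute certain cohomology groups over any field~\cite[Propositions~7.3, 7.7 and~7.11]{MS}. We did not need these, but they too follow quickly from~\eqref{eq:main}.

For a $kM$-bimodule $A$, let $\Der(M,A)$ be the space of \emph{derivations}, that is, of linear maps $d\colon kM\to A$ with $d(rs)=rd(s)+d(r)s$. Let $\IDer(M,A)$ consist of the \emph{inner} ones, $r\mapsto ra-ar$ with $a\in A$, and let $H^1(M,A)$ be the quotient. One has $\Ext^1_{kM}(U,V)\cong H^1(M,\Hom_k(U,V))$ for all $kM$-modules $U,V$~\cite[Chapter~IX, Corollary~4.4]{CE}. So the next result reduces the quiver, over any splitting field, to the representation theory of the maximal subgroups.

\begin{Thm}[Margolis/Steinberg]
Let $M$ be a rectangular monoid, $k$ a field and $X,Y\in\Lambda(M)$. Let $A$ be a $kG_Y$-$kG_X$-bimodule, made into a $kM$-bimodule via $\rho_Y$ and $\rho_X$. Then
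\[H^1(M,A)\cong\begin{cases}\Hom(V_{X,Y},A) & \text{if}\ X\neq Y\\ H^1(G_X,A)\oplus \Hom(V_{X,X},A) & \text{if}\ X=Y,\end{cases}\]
where $\Hom$ denotes bimodule homomorphisms.
\end{Thm}
\begin{proof}
Put $I=K_X$, $J=K_Y$ and $L=(I\cap J)/JI\cong V_{X,Y}$. Since $JA=0=AI$, a derivation $d\colon kM\to A$ vanishes on $JI$ and is a bimodule map on $I\cap J$. Restriction therefore gives a linear map $\Phi\colon \Der(M,A)\to \Hom(L,A)$, which annihilates the inner derivations. We shall exhibit a derivation $\delta\colon kM\to L$ extending the projection $I\cap J\to L$. Then $\varphi\mapsto\varphi\delta$ is a section of $\Phi$, and so
\[H^1(M,A)\cong \bigl(\ker\Phi/\IDer(M,A)\bigr)\oplus \Hom(L,A).\]

Suppose that $X=Y$. For $r\in kM$, put $r'=r-\rho_X(r)\in I$. Then $(rs)'=rs'+r's-r's'$, so we may take $\delta(r)=r'+I^2$. The elements of $\ker\Phi$ are the derivations factoring through $kM/I\cong kG_X$. Hence the first summand is $H^1(G_X,A)$.

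Suppose that $X\neq Y$. Then $1=i+j$ with $i\in I$ and $j\in J$: take $j=e_X$ if $Y\nsubseteq X$, and $i=e_Y$ otherwise. Modulo $JI$ we have $ri\equiv iri$ and $js\equiv jsj$ for $r,s\in kM$, whence
\[irsj=irisj+irjsj\equiv r(isj)+(irj)s.\]
Also $icj\equiv c$ for $c\in I\cap J$. So we may take $\delta(r)=irj+JI$. Now let $d\in\ker\Phi$. Since $i$ acts as the identity on the left of $A$, and $j$ does so on the right,
\[0=d(irj)=d(i)r+d(r)+rd(j).\]
But $d(1)=0$, so $d(j)=-d(i)$ and $d(r)=rd(i)-d(i)r$. Hence the first summand is zero.
\end{proof}

\end{document}
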